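\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ID}{\mathit{ID}}
\newcommand{\IDW}[1]{\mathit{ID}^i_{#1}(W)}
\newcommand{\QT}{\mathit{QT}^i_{\Omega_n}}
\newcommand{\HA}{\mathit{HA}}
\newcommand{\PA}{\mathit{PA}}
\newcommand{\ACA}{\mathit{ACA}_0}
\newcommand{\PCA}{\Pi^1_1\mbox{-}\mathit{CA}}
\newcommand{\BI}{\mathit{BI}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\Rf}{\mathrm{Ref}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\Dil}{\mathrm{Dil}}
\newcommand{\Pre}{\mathrm{Pre}}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\ph}{\varphi}
\newcommand{\cat}{{}^\frown}

\title[Inductive definitions and finite types]{Inductive definitions and\\ well-foundedness in all finite types}
\author{Claude}
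\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the conservativity of the classical theories $\ID_\nu$ over their constructive counterparts from $\Pi_2$ sentences to statements asserting the totality of ordinal functionals of any finite type. Every sentence of $\ID_1$ is classically equivalent to such a statement. For finite $\nu$, the provable ones are witnessed by primitive recursive tree functionals. We also obtain constructive proofs of the $\Pi^1_3$ theorems of $\PCA_0$, and of all the theorems of $\PCA+\BI$, once these are put in normal forms involving well-foundedness.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a tree of finite sequences of natural numbers. Its well-founded part is the least set that contains a node whenever it contains all the children of that node, and $T$ is well-founded if this set contains the root. Inductive definitions of this kind, known as accessibility definitions, have a clear constructive meaning, and a great deal can be said with them. A statement $\exists y\,R(y)$, with $R$ decidable, says that the tree of unsuccessful searches for $y$ is well-founded. A well-ordering principle like ``if $X$ is well-ordered, so is $\omega^X$'' says that an operation on trees preserves well-foundedness. One type higher are the statements that a functional sends such operations to well-founded trees, and so on through the finite types.

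The classical theory $\ID_1$ adds to Peano arithmetic a least fixed point for each positive arithmetic operator, and $\ID_\nu$ iterates this step $\nu$ times. The double-negation translation does not reduce these theories to intuitionistic theories of accessibility, because it destroys strict positivity. Reductions were found by Buchholz, Pohlers, and Sieg \cite{bfps}; they preserve $\Pi_2$ sentences and negative arithmetic sentences. For finite $n$, Avigad and Towsner \cite{at} combined a functional interpretation with cut elimination to show that each $\Pi_2$ theorem of $\ID_n$ is provable in $\QT$, an intuitionistic theory of tree functionals in the style of Howard \cite{howard}, and is witnessed by one of its terms.

Less is known about statements of higher type. The interpretation in \cite{at} assigns tree functionals to arbitrary theorems of $\ID_1$, and Ferreira \cite{ferreira} does the same for Kripke--Platek set theory, but these functionals are verified in classical theories. Cook and Rathjen \cite{cr} show that Kripke--Platek set theory is conservative for set-theoretic $\Pi_2$ sentences over a semi-intuitionistic version, which keeps excluded middle for bounded formulas. Closest to our subject is a theorem of Berardi \cite{berardi}: in arithmetic with higher-order comprehension, classical and intuitionistic provability agree on the well-foundedness of primitive recursive relations, and on implications between such statements. There the intuitionistic theory is fully impredicative, and the implications are not nested.

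We show that $\ID_\nu$ is conservative over an intuitionistic theory of accessibility, with the same $\nu$, for well-foundedness statements of every finite type. Unnested implications, and hence well-ordering principles, require no side condition. For nested implications we ask that the functionals involved act on ordinals, in the sense that the rank of a value does not depend on the notations chosen for the arguments. Without this requirement the theorem fails at the first opportunity. With it, the conserved class still contains every sentence of $\ID_1$, up to classical equivalence. For finite $\nu$ we obtain witnessing tree functionals of every type, verified in $\QT$; the main theorem of \cite{at} is the case of $\Pi_2$ sentences.

Section~\ref{background} sets up the theories and states the results. Section~\ref{forcing} introduces a forcing relation whose conditions are trees, and Section~\ref{interpreting} uses it to interpret $\ID_\nu$. In Section~\ref{totality} we prove that totality statements are unchanged by this interpretation, and in Section~\ref{extracting} we extract the tree functionals. Section~\ref{second} treats dilators and second-order arithmetic. The counterexamples are in the Appendix.

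\section{Background}
\label{background}

Our language of arithmetic has a unary function symbol $f$, about which nothing is assumed, and symbols for the functions primitive recursive in $f$. All recursion-theoretic notions are relative to $f$. Taking $f$ to be zero gives the usual parameter-free theories.

Fix a primitive recursive well-ordering $\prec$ of type $\nu\geq1$, not involving $f$. We assume that $\HA$ proves it linear, with least element $0$ and, if $\nu>1$, next element $1$. For $\nu\leq\omega$ we use the standard ordering. The elements of its field are called \emph{levels}, and $\infty$ denotes a new element above all of them. The theory $\ID_\nu$ extends $\PA$ by a binary predicate $I$ for each arithmetic formula $\psi(x,P,Q,\eta)$ in which $P$ occurs positively. Its axioms say that each section $I_\eta$ is closed under the operator
\[
P\mapsto\{x\mid\psi(x,P,I_{\prec\eta},\eta)\},
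\qquad I_{\prec\eta}=\{(\zeta,y)\in I\mid\zeta\prec\eta\},
\]
and is included in every definable class closed under this operator. Induction on $N$ and along $\prec$ are available for all formulas. For finite $\nu=n$, this is a notational variant of the theory $\ID_n$ of \cite{at}.

When reasoning in a classical theory with full induction, we allow ourselves variables for sets and functions. Comprehension and the schemata of the theory then apply to all formulas without second-order quantifiers. This extension includes $\ACA$, and it is conservative, since any model can be expanded by its definable sets. Trees always contain the empty sequence, and paths are infinite. An \emph{oracle tree} is a family of trees $S^Y$, possibly with number parameters, such that $s\in S^Y$ is a primitive recursive relation of $s$, the parameters, and $Y\cap[0,|s|)$. We use Kleene's normal form theorem \cite[Lemma V.1.4]{simpson}: for every $\Sigma^1_1$ formula $\ph(Y)$ there is an oracle tree $S$ such that $\ACA$ proves that $\ph(Y)$ holds if and only if $S^Y$ has a path.

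The constructive theory has one predicate, $W$, intended to hold of the codes of well-founded trees. A \emph{code} is a pair $p=(\eta,m)$, where $\eta=\ell(p)$ is a level and $m$ is an index for a recursively enumerable set $E_m$. With $u$ ranging over finite sets of codes, put
\[
L_p=\{t\mid\exists u\,((t,u)\in E_m\land\forall q\in u\,(\ell(q)\prec\eta\land W(q)))\},
\]
and let $T_p$ be the tree of sequences all of whose nonempty initial segments are in $L_p$. Thus a tree of level $\eta$ is enumerated from positive information about earlier levels.

A \emph{$\Sigma$ formula} is one built from quantifier-free arithmetic formulas and atoms $W(t)$ by $\land$, $\lor$, $\exists$, and bounded $\forall$. It is $\Sigma[\eta]$ if $W$ occurs only in the context $\ell(t)\prec\eta\land W(t)$. By the enumeration and $s$-$m$-$n$ theorems, a family of sets or trees with a $\Sigma[\eta]$ definition has a primitive recursive family of codes of level $\eta$. This is provable intuitionistically from induction, with no axioms about $W$, and we use it without comment.

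In particular, there is a code $p/i$ of level $\ell(p)$ for the subtree of $T_p$ above $\langle i\rangle$. Write $p'\lhd p$ if $p'=p/i$ for some $\langle i\rangle\in T_p$. The theory $\IDW\nu$ consists of $\HA$, induction on $N$ and along $\prec$ for all formulas, and the following axioms, where $\theta$ is any formula:
\begin{itemize}
\item[(W1)] $(\forall p'\lhd p\;W(p'))\to W(p)$
\item[(W2)] $\forall p\,((\forall p'\lhd p\;\theta(p'))\to\theta(p))\to\forall p\,(W(p)\to\theta(p))$.
\end{itemize}
At each level this is an accessibility definition relative to the earlier levels, so we regard $\IDW\nu$ as a subtheory of $\ID_\nu$. At level $0$ the relation $\lhd$ is recursively enumerable, and attaching witnesses to the nodes makes it primitive recursive. So $\IDW1$ is contained, up to a definition, in the theory $\ID_1^{i,acc}$ of \cite{at}. We identify a number $a$ with the code $(0,a)$, and write $W_0(a)$ for $W((0,a))$. The language $\mathcal L_0$ is that of arithmetic together with $W_0$.

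Classically, $W(p)$ holds if and only if $T_p$ has no path. One direction is an instance of (W2). For the other, if $W(p)$ fails, then (W1) lets us pass repeatedly to the least child at which $W$ fails. Note that this chooses paths uniformly in $p$.

The \emph{product} $S\otimes T$ of two trees consists of the pairs of nodes of equal length, read as sequences of pairs. It has a path just in case both factors do. The code $p\otimes q$ has the larger of the levels of $p$ and $q$. The \emph{sum} $\sum_b S_b$ consists of the sequences $\langle(b,s_0),\ldots,(b,s_{k-1})\rangle$ with $s\in S_b$, together with the root. It has a path just in case some summand does. A \emph{homomorphism} of trees is a map preserving lengths and initial segments. For codes of level $0$, write $a\leq b$ if there is a homomorphism from $T_a$ to $T_b$. This means that the rank of $T_a$ is at most that of $T_b$, where ill-founded trees have a common rank above all ordinals. The rank of a product is the minimum of the ranks.

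We now define the statements to be conserved. \emph{Types} are generated from a base type $o$ by $\to$. Suppose that we are given a primitive recursive application operation $(F,a)\mapsto Fa$ for each type $\sigma\to\tau$, every number being regarded as a code at every type. For $\sigma=\sigma_1\to\cdots\to\sigma_k\to o$, let $a\leq_\sigma b$ mean that $a\bar c\leq b\bar c$ for all $c_1,\ldots,c_k$, and let $\approx_\sigma$ be the associated equivalence. We have an \emph{ordinal type structure} if there are also primitive recursive operations $a\sqcap x$, one for each type, such that $\ID_\nu$ proves:
\begin{itemize}
\item[(E)] if $a\approx_\sigma b$, then $Fa\approx_\tau Fb$;
\item[(M)] $(a\sqcap x)\bar c\approx_o a\bar c\otimes x$.
\end{itemize}
Condition (E) says that the codes denote functionals on ranks. Condition (M) says that these are closed under pointwise minimum with a constant. \emph{Totality} is defined in the usual way:
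\[
\Tot_o(a)\equiv W_0(a),\qquad
\Tot_{\sigma\to\tau}(F)\equiv\forall a\,(\Tot_\sigma(a)\to\Tot_\tau(Fa)).
\]
A \emph{totality formula} is a formula $\Tot_\sigma(t)$ arising from any ordinal type structure. It is enough that the structure be given at the subtypes of $\sigma$, with $\sqcap$ at those occurring to the left of an arrow.

The \emph{positive} formulas are generated from quantifier-free arithmetic formulas and totality formulas by $\land$, $\lor$, $\forall$, and $\exists$. The \emph{regular} formulas are generated from $\Sigma_1$ formulas, negative arithmetic formulas, and totality formulas by $\land$, $\forall$, and implication with a positive antecedent. Every $\Pi_2$ sentence is regular. So is every formula
\begin{equation}
\label{wop}
\forall x\,(W_0(s(x))\to W_0(t(x))),
\end{equation}
and because $f$ is free, these include the $\Pi^1_2$ well-ordering principles. If the rank of $d(a)$ is provably determined by that of $a$, then $\forall a\,(W_0(a)\to W_0(d(a)))$ is a totality formula, and may be used as a hypothesis.

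Finally, recall from \cite{at} that $T_{\Omega_n}$ extends G\"odel's $T$ by types $\Omega_1,\ldots,\Omega_n$. Writing $\Omega_0$ for $N$, the type $\Omega_{k+1}$ has a constant $e$, a constructor $\sup\colon(\Omega_k\to\Omega_{k+1})\to\Omega_{k+1}$, subtrees $\alpha[\gamma]$, and recursion into all types. The theory $\QT$ adds intuitionistic quantifiers and full induction on $N$ and on each $\Omega_k$.

Our main result is the following.

\begin{theorem}
\label{main}
Every regular formula provable in $\ID_\nu$ is provable in $\IDW\nu$.
\end{theorem}

The next theorem shows that, in one sense, this covers all of $\ID_1$.

\begin{theorem}
\label{complete}
There is an ordinal type structure with the following property. For every formula $\ph(\bar x)$ of $\ID_1$, there are a type $\sigma$ and a term $t$ such that $\ID_1$ proves $\ph(\bar x)\leftrightarrow\Tot_\sigma(t(\bar x))$.
\end{theorem}

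The equivalence here is only classical. Also, for $\nu>1$ we do not claim that every sentence of $\ID_\nu$ has a regular equivalent; some statements involving the higher levels are treated in Section~\ref{second}.

In Section~\ref{extracting} we define a modified realizability relation, $\mathbf{mr}$. A realizer for $W_0(a)$ is an element of $\Omega_1$ containing a copy of $T_a$. A realizer for $\Tot_{\sigma\to\tau}(F)$ is a functional that takes $a$ and a realizer for $\Tot_\sigma(a)$ to a realizer for $\Tot_\tau(Fa)$.

\begin{theorem}
\label{witness}
If $\ID_n$ proves a regular sentence $\ph$, there is a closed term $t$ of $T_{\Omega_n}$ such that $\QT$ proves $t(f)\mathrel{\mathbf{mr}}\ph$.
\end{theorem}

For $\Pi_2$ sentences this is the theorem of Avigad and Towsner. For \eqref{wop}, it provides a functional that transforms any bound on $T_{s(x)}$ into a bound on $T_{t(x)}$.

The restrictions in Theorem~\ref{main} cannot simply be removed.

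\begin{theorem}
\label{limits}
\mbox{}
\begin{enumerate}
\item If \textup{(E)} is omitted, Theorem~\ref{main} fails for a totality sentence of type $(o\to o)\to o$. If $\nu>1$, conservativity also fails for a sentence $W(p)\to W_0(b)$ with $\ell(p)=1$.
\item Even with all true arithmetic sentences added, for $f$ the zero function, $\IDW\nu$ does not prove $\forall x\,(\lnot\lnot W_0(x)\to W_0(x))$.
\end{enumerate}
\end{theorem}

\section{Forcing with trees}
\label{forcing}

In this section we give a Boolean-valued interpretation of an auxiliary classical theory in $\IDW\nu$. A condition will be a tree, standing for the assumption that this tree has a path. Products then act as conjunctions, and well-founded trees as contradictions. We begin with the constructive facts that make this work.

\begin{lemma}
\label{trees}
$\IDW\nu$ proves the following.
\begin{enumerate}
\item If $W(p)$, then induction along $T_p$ holds: any formula that holds of a node whenever it holds of all its children holds of the root.
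\item If $h\colon T_p\to T_q$ is a primitive recursive homomorphism, possibly with parameters, then $W(q)$ implies $W(p)$.
\item If $W(p'\otimes q)$ for all $p'\lhd p$, then $W(p\otimes q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p/s$ be the result of iterating $/$ along the sequence $s$. For (1), given $\theta$, apply (W2) to the formula $\forall s\in T_p\,(q=p/s\to\theta(s))$ in the variable $q$. For (2), use induction along $T_q$ to prove $\forall s\in T_p\,(h(s)=t\to W(p/s))$. The inductive step follows from (W1), since $h$ takes children to children. For (3), a child of $p\otimes q$ has the same tree as $(p/i)\otimes(q/j)$, for some $\langle i\rangle\in T_p$ and $\langle j\rangle\in T_q$. Prefixing $j$ and then deleting the last entry is a homomorphism from $T_{q/j}$ to $T_q$. So $W$ holds of the child by (2), and (W1) applies.
\end{proof}

A \emph{system of guards} is a primitive recursive sequence of codes $g_\eta$, with $\ell(g_\eta)=\eta$, such that, provably, $T_{g_0}$ is the full tree and $T_{g_\zeta}\subseteq T_{g_\eta}$ for $\eta\preceq\zeta$. The guards represent standing assumptions. Say that $p$ is \emph{refuted}, written $\Rf(p)$, if $W(p\otimes g_{\ell(p)})$. By Lemma~\ref{trees}(2), this implies $W(p\otimes g_\eta)$ for every $\eta\succeq\ell(p)$. The guards are \emph{coherent at $\eta$} if, conversely, $W(p\otimes g_\eta)$ implies $\Rf(p)$ whenever $\ell(p)\preceq\eta$.

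Fix a system of guards, and let $\xi$ be a parameter with $0\prec\xi\preceq\infty$. A \emph{condition} is a code of level below $\xi$. The classical theory $C_\xi$ has two predicates, $G$ and $V$. The first stands for the predicate $W$ of the constructive theory, and within $C_\xi$ the notations $T_p$ and $\lhd$ are defined using $G$ in place of $W$. We write $A^G$ for the result of making this replacement in $A$. The axioms are:
\begin{itemize}
\item[(C1)] $\PA$, with induction on $N$ and along $\prec$ for all formulas, and $0\prec\xi\preceq\infty$;
\item[(C2)] the schema (W2) for $G$;
\item[(C3)] for every condition $p$, if $V(p')$ for all $p'\lhd p$, then $V(p)$;
\item[(C4)] for every condition $p$ with $V(p)$, there is a condition $q$ such that $\lnot V(q)$ and $G(p\otimes q)$;
\item[(C5)] $\lnot V(g_\eta)$ for every $\eta\prec\xi$.
\end{itemize}
Note that (W1) is not assumed for $G$.

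\begin{lemma}
\label{paths}
$C_\xi$ proves that if $G(p)$, then $T_p$ has no path. It also proves that a condition $p$ satisfies $V(p)$ if and only if $T_p$ has no path, and that paths can be chosen uniformly for the conditions outside $V$.
\end{lemma}

\begin{proof}
The first claim follows from (C2). If $\lnot V(p)$, use (C3) to pass repeatedly to the least child outside $V$. If $V(p)$, take $q$ as in (C4). Then $T_q$ has a path and $T_{p\otimes q}$ has none, so $T_p$ has none.
\end{proof}

For the rest of the section we argue in $\IDW\nu$, assuming that the guards are coherent at every $\eta\prec\xi$. For conditions $p$ and $q$ we then have:
\begin{itemize}
\item[(R1)] if there is a primitive recursive homomorphism $T_p\to T_q$, then $\Rf(q)$ implies $\Rf(p)$;
\item[(R2)] if $\Rf(p'\otimes q)$ for all $p'\lhd p$, then $\Rf(p\otimes q)$;
\item[(R3)] if $\eta\prec\xi$ and $\Rf(p\otimes g_\eta)$, then $\Rf(p)$.
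\end{itemize}
In each case, let $\zeta$ be the largest level involved, use coherence to replace $\Rf(\cdot)$ by $W(\cdot\otimes g_\zeta)$, and apply Lemma~\ref{trees}. By (R1), whether a product is refuted depends only on its set of factors, and a refuted product stays refuted when factors are added.

For a definable class $X$ of conditions, let
\[
X^\perp=\{p\mid\forall q\in X\;\Rf(p\otimes q)\},
\]
and call $X$ \emph{closed} if $X=X^{\perp\perp}$. Every $X^\perp$ is closed, as are intersections of closed classes. The least closed class is $\Rf$, and a closed class containing $p$ contains every $p\otimes q$. For closed $X$ and $Y$ we have
\begin{equation}
\label{boolean}
X\cap Y\subseteq\Rf\quad\mbox{if and only if}\quad X\subseteq Y^\perp.
\end{equation}
Indeed, if $p\in X$ and $q\in Y$ then $p\otimes q\in X\cap Y$, which gives the forward direction. The converse holds because $\Rf(p\otimes p)$ implies $\Rf(p)$.

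Take classical logic to be based on $\land$, $\lnot$, and $\forall$. Assign a closed class to each formula of $C_\xi$ by
\begin{gather*}
\val{s=t}=\{p\mid s=t\}^{\perp\perp},\qquad
\val{G(t)}=\{p\mid W(t)\}^{\perp\perp},\\
\val{V(t)}=\{p\mid p=t\}^\perp,\qquad
\val{\lnot\theta}=\val\theta^\perp,
\end{gather*}
interpreting $\land$ and $\forall$ by intersection. By \eqref{boolean} and $X=X^{\perp\perp}$, the rules of classical natural deduction are sound, with entailment read as inclusion. A quantifier-free arithmetic formula receives the greatest or the least value according as it is true or false. Write $p\Vdash\theta$ for $p\in\val\theta$, and write $\Vdash\theta$, or $\Vdash_\xi\theta$, if this holds for all conditions.

\begin{theorem}
\label{sound}
If $C_\xi$ proves $\theta$, then $\IDW\nu$ proves that $\Vdash_\xi\theta$ holds whenever $0\prec\xi\preceq\infty$ and the guards are coherent at every level below $\xi$.
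\end{theorem}

The proof rests on the following lemma.

\begin{lemma}
\label{basic}
Let $p$ be a condition.
\begin{enumerate}
\item $\Vdash V(p)$ if and only if $\Rf(p)$.
\item $p\Vdash\theta$ if and only if $\Vdash V(p)\lor\theta$. In particular, $p\Vdash\lnot V(p)$.
\item For a $\Sigma$ formula $A$, we have $p\Vdash A^G\to\theta$ if and only if $A$ implies $p\Vdash\theta$. In particular, $A$ implies $\Vdash A^G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clause (1) follows from (R1). Clause (2) holds because $\val{\lnot V(p)}$ is the least closed class containing $p$.

We prove (3) by induction on $A$, for all $\theta$. Quantifier-free arithmetic formulas are handled by cases. For $A=W(t)$, clause (2) shows that $p\Vdash G(t)\to\theta$ is equivalent to $\val{G(t)}\subseteq\val{V(p)\lor\theta}$. Since the latter class is closed, this says that $W(t)$ implies $\Vdash V(p)\lor\theta$, as required. For $\land$, $\lor$, and $\exists$, rewrite $A\to\theta$ as an iterated implication, a conjunction of implications, or a universal implication, respectively. For $\forall i<m\;B(i)$, use induction on $m$ within the theory. At the successor step, apply the hypothesis for $B$ to $B^G(m)\to((\forall i<m\;B^G(i))\to\theta)$.
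\end{proof}

\begin{proof}[Proof of Theorem~\ref{sound}]
The equality axioms and the quantifier-free axioms of arithmetic are clearly forced. By Lemma~\ref{basic}(3),
\begin{equation}
\label{children}
p\Vdash\forall q'\lhd q\;\theta(q')\quad\mbox{if and only if}\quad
\forall q'\lhd q\;(p\Vdash\theta(q')).
\end{equation}
So if $p$ forces the antecedent of (C2), we can apply (W2) to the formula $p\Vdash\theta(q)$. It follows that $W(q)$ implies $p\Vdash\theta(q)$, and hence that $p\Vdash G(q)\to\theta(q)$. The same argument gives induction on $N$ and along $\prec$. Axiom (C3) follows from \eqref{children} and (R2), and (C5) follows from (R3).

For (C4), suppose $r\Vdash V(p)$. This means $W(r\otimes p\otimes g_\eta)$, where $\eta=\ell(r\otimes p)$. Let $q=r\otimes g_\eta$. Then $W(p\otimes q)$ holds, so $G(p\otimes q)$ is forced. By (R1) and (R3) we have $\val{V(q)}=\val{V(r)}$, and so $r\Vdash\lnot V(q)$.
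\end{proof}

Conservation proofs in which falsity is replaced by a more informative statement go back to Friedman \cite{friedman}. Forcing versions are due to Buchholz \cite{buchholz}, Coquand and Hofmann \cite{ch}, and Avigad \cite{avigad}. Axiom (C4) is a semantic form of Buchholz's $\Omega$-rule, whose connection with completions by closed classes is studied by Terui \cite{terui}. The advantage of using trees as conditions is that a condition is itself an object of type $o$, which can be supplied to a functional. We exploit this in Section~\ref{totality}.

\section{Interpreting $\ID_\nu$ in $\IDW\nu$}
\label{interpreting}

For $\ph$ in $\mathcal L_0$, let $\ph^V$ be the result of replacing each $W_0(t)$ by $V((0,t))$. The relation $\Vdash_1$ uses only conditions of level $0$; if $\nu=1$, we read the subscript as $\infty$. It does not depend on the guards, since $\Rf(a)$ is equivalent to $W_0(a)$ at level $0$. We show that this one relation serves for every $\nu$.

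\begin{theorem}
\label{interp}
If $\ID_\nu$ proves a formula $\ph$ of $\mathcal L_0$, then $\IDW\nu$ proves $\Vdash_1\ph^V$.
\end{theorem}

To iterate an inductive definition, we need trees that can consult $V$ at earlier levels, both positively and negatively. Our trees can only consult $G$, and only positively. They will therefore guess $V$ and certify the guess.

An \emph{$\eta$-certificate} consists of a set $Y$, a sequence of functions $\pi_p$, and a function $k$, such that for every code $p$ of level below $\eta$:
\begin{itemize}
\item if $p\notin Y$, then every initial segment of $\pi_p$ is in $T_p$;
\item if $p\in Y$, then $k(p)$ is a code of level below $\eta$, $k(p)\notin Y$, and $W(p\otimes k(p))$.
\end{itemize}
Read an arbitrary infinite sequence as coding such data, with the $m$th entry giving the $m$th values of $Y$, $\pi$, and $k$. Let $T_{c_\eta}$ consist of the finite sequences satisfying every instance of these requirements for which they supply all the relevant values. This is a $\Sigma[\eta]$ definition, so we may take $c_\eta$ to have level $\eta$. The tree $T_{c_0}$ is full. In $C_\xi$, the paths through $T_{c_\eta}$ are the $\eta$-certificates, with $G$ in place of $W$.

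Write $Y_{\prec\eta}$ for the set of codes in $Y$ of level below $\eta$. For an oracle tree $S$, let $c_\eta*S$ be a code of level $\eta$ for the tree of pairs $(z,s)$ of equal length such that $z\in T_{c_\eta}$ and $s\in S^{Y_{\prec\eta}}$, where the required values of $Y$ are read from $z$.

\begin{lemma}
\label{cert}
For any system of guards, $C_\xi$ proves the following for every level $\eta\preceq\xi$.
\begin{enumerate}
\item Every $\eta$-certificate has $Y_{\prec\eta}=V_{\prec\eta}$.
\item If $\xi\neq\infty$, there is a $\xi$-certificate.
\item If there is an $\eta$-certificate, then $S^{V_{\prec\eta}}$ has a homomorphism into $T_{c_\eta*S}$, and its paths are exactly the second components of the paths through $T_{c_\eta*S}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma~\ref{paths}. For (1), if $p\notin Y$, then $T_p$ has a path. If $p\in Y$, then $T_{k(p)}$ has a path and $T_{p\otimes k(p)}$ has none, so $T_p$ has none. For (2), take $Y=V$, choose the paths uniformly, and let $k(p)$ be the least witness to (C4). For (3), the homomorphism pairs $s$ with an initial segment of a fixed certificate, and the claim about paths follows from (1).
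\end{proof}

We now choose the guards. Using a pairing function, split each sequence into columns indexed by numbers. Let $T_{g_\eta}$ consist of the finite sequences whose $\zeta$th column is in $T_{c_\zeta}$ for every $\zeta\preceq\eta$. Only boundedly many columns of a finite sequence are nonempty, so this is a $\Sigma[\eta]$ definition. It gives a system of guards, and a path through $T_{g_\eta}$ amounts to a choice of a $\zeta$-certificate for every $\zeta\preceq\eta$.

\begin{lemma}
\label{coherent}
With these guards, $C_\xi$ proves that $T_{g_\eta}$ has a path for every level $\eta\preceq\xi$. Moreover, $\IDW\nu$ proves that the guards are coherent at every level.
\end{lemma}

\begin{proof}
For $\eta\prec\xi$, the first claim follows from (C5). Hence the conditions $c_\eta$, $\eta\prec\xi$, have paths, which can be chosen uniformly. If $\xi\neq\infty$, combine these with Lemma~\ref{cert}(2) to obtain a path through $T_{g_\xi}$.

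For the second claim, use induction along $\prec$. Assume coherence below $\xi$, and suppose $W(p\otimes g_\xi)$. If $\ell(p)=\xi$, this is $\Rf(p)$. If $\ell(p)\prec\xi$, then Theorem~\ref{sound} applies and $p$ is a condition. By the first claim, $C_\xi$ proves that $G(p\otimes g_\xi)$ implies $V(p)$ for conditions $p$. Since $G(p\otimes g_\xi)$ is forced, so is $V(p)$, and therefore $\Rf(p)$.
\end{proof}

\begin{lemma}
\label{embed}
There is an interpretation of $\ID_\nu$ in $C_\infty$ that leaves arithmetic unchanged and interprets $W_0$ as $V_{\prec1}$. Under it, each $I_{\prec\eta}$ is primitive recursive in $V_{\prec\eta}$.
\end{lemma}

\begin{proof}
Given $\psi(x,P,Q,\eta)$, we define primitive recursive codes $r(\eta,x)$ of level $\eta$. Consider the $\Sigma^1_1$ property of $Y$ which says that some set omitting $x$ is closed under the operator given by $\psi$ at $\eta$, with
\[
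Q=\{(\zeta,y)\mid\zeta\prec\eta\land r(\zeta,y)\in Y\}.
\]
Let $S_{\eta,x}$ be the corresponding oracle tree, and let $r(\eta,x)$ code the same tree as $c_\eta*S_{\eta,x}$. The circularity is removed in the usual way: we take the index in $r(\eta,x)$ to be an $s$-$m$-$n$ instance of a single index, supplied by the recursion theorem.

Interpret $x\in I_\eta$ as $V(r(\eta,x))$. For $Y=V_{\prec\eta}$, the set $Q$ above is then $I_{\prec\eta}$. By Lemmas~\ref{paths}, \ref{cert}, and \ref{coherent}, $I_\eta$ is the intersection of all the sets closed under the operator with parameter $I_{\prec\eta}$. The closure axiom follows from positivity, and the leastness schema from comprehension. In the case of $W_0$, this intersection consists of the codes of level $0$ whose trees have no path, and so agrees with $V$.
\end{proof}

It remains to pass from $\Vdash_\infty$ to $\Vdash_1$. We allow a side hypothesis, which will be needed in Section~\ref{second}.

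\begin{lemma}
\label{transfer}
Let $\ph$ be in $\mathcal L_0$, and let $\chi$ be a conjunction of sentences $\forall\bar x\,(A\to B)$, where $A$ and $B$ are $\Sigma$ formulas. If $C_\infty$ proves $\chi^G\to\ph^V$, then $\IDW\nu$ proves that $\chi$ implies $\Vdash_1\ph^V$.
\end{lemma}

\begin{proof}
Assume $\chi$. By Lemma~\ref{basic}(3) we have $\Vdash_\infty\chi^G$, and so $\Vdash_\infty\ph^V$. If $\nu=1$, we are done. Otherwise, take an oracle tree $S$ such that $S^Y$ has a path if and only if $\ph^Y$ fails, and let $d=c_1*S$. By Lemmas~\ref{cert} and \ref{coherent}, both $C_\infty$ and $C_1$ prove that $T_{g_1}$ has a path, and that $\ph^V$ holds if and only if $T_d$ has none. Using $C_\infty$ we get $\Vdash_\infty V(d)$, that is, $W(d\otimes g_1)$. Hence $\Vdash_1G(d\otimes g_1)$, and using $C_1$ we get $\Vdash_1\ph^V$.
\end{proof}

Theorem~\ref{interp} follows from Lemmas~\ref{embed} and \ref{transfer}, with $\chi$ trivial. In this argument, coherence plays the part that the collapsing theorem plays in \cite{buchholz}.

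\section{Totality in all finite types}
\label{totality}

In this section, $p\Vdash\ph$ abbreviates $p\Vdash_1\ph^V$. Call a formula $\ph$ of $\mathcal L_0$ \emph{preserved} if $\IDW\nu$ proves that $\ph$ implies $\Vdash\ph$, and \emph{reflected} if it proves the converse. The preserved formulas include the quantifier-free arithmetic ones, and are closed under $\land$, $\lor$, $\forall$, and $\exists$. The reflected formulas are closed under $\land$ and $\forall$, and $\ph\to\theta$ is reflected if $\ph$ is preserved and $\theta$ is reflected.

What is missing is a reason for an implication to be preserved. Its antecedent may be forced by one condition without being true. The next lemma deals with this by absorbing the condition into the argument of the functional.

\begin{lemma}
\label{absolute}
Every totality formula is both preserved and reflected.
\end{lemma}

\begin{proof}
First argue in $\ID_\nu$. The formula $\Tot_\sigma(a)$ says that $W_0(a\bar c)$ holds for all total $\bar c$. So it is invariant under $\approx_\sigma$, and (M) gives
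\begin{equation}
\label{first}
W_0(x)\lor\Tot_\sigma(a)\to\Tot_\sigma(a\sqcap x).
\end{equation}
If $T_x$ has a path, then $b\otimes x\approx_o b$ for every $b$. In that case $a\sqcap x\approx_\sigma a$ by (M), and $F(a\sqcap x)\approx_\tau Fa$ by (E). Hence
\begin{equation}
\label{secondeq}
\Tot_\tau(F(a\sqcap x))\to W_0(x)\lor\Tot_\tau(Fa).
\end{equation}
By Theorem~\ref{interp}, both \eqref{first} and \eqref{secondeq} are forced.

Now use induction on the type, arguing in $\IDW\nu$. The base case is Lemma~\ref{basic}(1). Assuming the claim for $\sigma$ and $\tau$, the closure properties above show that $\Tot_{\sigma\to\tau}(F)$ is reflected. To see that it is preserved, suppose that it holds, and that $p\Vdash\Tot_\sigma(a)$. We must show $p\Vdash\Tot_\tau(Fa)$.

By Lemma~\ref{basic}(2) we have $\Vdash W_0(p)\lor\Tot_\sigma(a)$, so \eqref{first} gives $\Vdash\Tot_\sigma(a\sqcap p)$. Since totality at $\sigma$ is reflected, $a\sqcap p$ is total. Therefore $F(a\sqcap p)$ is total, and since totality at $\tau$ is preserved, this fact is forced. By \eqref{secondeq} we get $\Vdash W_0(p)\lor\Tot_\tau(Fa)$, which means $p\Vdash\Tot_\tau(Fa)$.
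\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{interp}, it suffices to show that regular formulas are reflected. Given Lemma~\ref{absolute} and the closure properties, only the $\Sigma_1$ formulas and the negative arithmetic formulas remain. For each such $A$, we find a term $a$ such that $\ID_\nu$ proves $A\to W_0(a)$ and $\IDW\nu$ proves the converse. Then $\Vdash A$ implies $\Vdash W_0(a)$, hence $W_0(a)$, and hence $A$.

If $A$ is $\exists y\,R(y)$, let $T_a$ consist of the sequences $0^m$ such that $\forall y<m\;\lnot R(y)$. At a node $0^m$, either $R(m)$ holds or there is a child. So $A$ follows from $W_0(a)$ by induction along $T_a$.

If $A$ is negative, take a primitive recursive tree $T_a$ which, provably in $\ACA$, has a path if and only if $A$ fails. Since set variables are conservative, $A$ follows in $\PA$ from the schema of induction along $T_a$. Membership in $T_a$ is decidable, so the negative translation of an instance of this schema is another instance. Thus $A$ follows intuitionistically from $W_0(a)$.
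\end{proof}

Only the consequences \eqref{first} and \eqref{secondeq} of (E) and (M) were used, so the theorem applies to any notion of functional for which those two formulas are provable.

\begin{proof}[Proof of Theorem~\ref{complete}]
At type $\sigma_1\to\cdots\to\sigma_k\to o$, read a number $F$ as an index for a uniformly recursively enumerable family of trees $F[b_1,\ldots,b_k]$. When $k=0$, this is the single tree $T_F$. The idea is to let $Fa$ be the supremum of $F[b]$ over all $b\leq a$.

We define application by recursion on types. Suppose it has been defined at $\sigma$ and its subtypes. Let $\Hom_\sigma(b,a)$ be the tree of sequences $h_0\subseteq\cdots\subseteq h_{m-1}$ of finite functions with the following properties. The domain of $h_j$ is the part of $\{(\bar c,s)\mid s\in T_{b\bar c}\}$ enumerated by stage $j$. For each $\bar c$, the map $h_j(\bar c,\cdot)$ takes values in $T_{a\bar c}$ and preserves lengths and initial segments. This tree is recursively enumerable, and its paths correspond to families of homomorphisms $T_{b\bar c}\to T_{a\bar c}$. Individual homomorphisms are likewise paths through trees of level $0$, so $\ID_1$ can choose them uniformly. Thus $\Hom_\sigma(b,a)$ has a path if and only if $b\leq_\sigma a$. Now set
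\[
(Fa)[\bar d]=\sum_b\Hom_\sigma(b,a)\otimes F[b,\bar d],
\qquad
(a\sqcap x)[\bar d]=a[\bar d]\otimes T_x.
\]
Since products distribute over sums, we have
\begin{equation}
\label{expand}
T_{Fa_1\cdots a_k}\cong\sum_{\bar b}\Hom(b_1,a_1)\otimes\cdots\otimes\Hom(b_k,a_k)\otimes F[\bar b].
\end{equation}
This gives (M). If $a\leq_\sigma a'$, composition yields homomorphisms from $\Hom(b,a)$ to $\Hom(b,a')$, uniformly in $b$. So $Fa\leq_\tau Fa'$ by \eqref{expand}, which gives (E).

By \eqref{expand}, $W_0(F\bar a)$ holds if and only if $F[\bar b]$ has no path whenever $\bar b\leq\bar a$. Since $\leq$ is reflexive and totality is closed downward under $\leq$, it follows that $F$ is total if and only if $F[\bar b]$ has no path for every total $\bar b$.

Now use induction on $\ph$, written with $\bot$, $\to$, and $\forall$. Atomic formulas and $\bot$ are equivalent to $\Pi^1_1$ formulas, since $x\in I$ says that $x$ belongs to every closed set. By the normal form theorem they have the form $W_0(t)$. The formula $\forall y\;\Tot_\sigma(t(y))$ is equivalent to $\Tot_\sigma(F)$, where $F[\bar b]=\sum_yt(y)[\bar b]$. The formula $\Tot_\sigma(s)\to\Tot_\tau(t)$ is equivalent to $\Tot_{\sigma\to\tau}(F)$, where $F[b,\bar d]$ is $t[\bar d]$ if $b=s$ and the one-node tree otherwise. In each case $F$ is primitive recursive in the free variables.
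\end{proof}

The idea of measuring logical complexity by ordinal functionals of finite type comes from Girard's theory of dilators and ptykes \cite{girard,gn}. Our structures are coarser than his, being defined by ranks and not by functors.

\section{Extracting tree functionals}
\label{extracting}

Let $\nu=n$ be finite, and regard the levels of $W$ as separate predicates $W_0,\ldots,W_{n-1}$. We extend modified realizability \cite[Section 3.4]{troelstra} to these predicates, using elements of $\Omega_{k+1}$ to realize $W_k$. Witnessing accessibility by trees in this way goes back to Howard \cite{howard}. Theorem~\ref{witness} follows from Theorem~\ref{main} and the next lemma.

\begin{lemma}
\label{realize}
For every sentence $\ph$ provable in $\IDW n$, there is a closed term $t$ of $T_{\Omega_n}$ such that $\QT$ proves $t(f)\mathrel{\mathbf{mr}}\ph$.
\end{lemma}

\begin{proof}
We first simplify $\lhd$. For $k>0$, a finite set of codes of level below $k$ is included in $W$ if and only if $W_{k-1}$ holds of a code for the sum of their trees. This follows from (W1) and Lemma~\ref{trees}(2), using only the axioms for levels below $k$. Proceeding level by level, we may therefore take $p'\lhd p$ at level $k$ to have the form
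\[
\exists z\,(R_k(p',p,z)\land W_{k-1}(t_k(z))),
\]
with $R_k$ quantifier-free. At level $0$ the second conjunct is absent.

A pair $(p',w)$, where $w$ is a potential realizer of this formula, can be coded by one element of $\Omega_k$. This is clear for $k=0$. For $k>0$ we must code a number $m$ together with an element $\beta$ of $\Omega_k$. Represent $m$ by the tree obtained from $e$ by $m$ constant suprema, from which $m$ can be recovered by recursion. Then form a tree having this tree and $\beta$ as subtrees at two fixed, decidably distinct indices. Projections read every element of $\Omega_k$ as such a pair.

By recursion on $k$, define $\alpha\mathrel{\mathbf{mr}}W_k(p)$ to mean that
\[
\alpha[\gamma_1]\cdots[\gamma_l]\neq e
\]
whenever $l\geq0$, $p_0=p$, and each $\gamma_j$ has projections $(p_j,w_j)$ such that $w_j$ realizes $p_j\lhd p_{j-1}$. Separating the first step of the sequence, we see that $\alpha$ realizes $W_k(p)$ if and only if $\alpha\neq e$ and $\alpha[\gamma]$ realizes $W_k(p')$ whenever $\gamma$ has projections $(p',w)$ with $w$ realizing $p'\lhd p$.

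Hence, if $h$ realizes the antecedent of (W1), then the supremum of $h$ composed with the projections realizes its conclusion. If $h$ realizes the antecedent of (W2) at level $k$, define $J$ by recursion on $\Omega_{k+1}$, with $J(e,p)$ arbitrary and
\[
J(\alpha,p)=h\bigl(p,\lambda p'\lambda w\;J(\alpha[(p',w)],p')\bigr)
\]
for $\alpha\neq e$. Induction on $\alpha$ shows that, for every $p$, if $\alpha$ realizes $W_k(p)$ then $J(\alpha,p)$ realizes $\theta(p)$. The logical and arithmetic axioms and rules are realized as usual.
\end{proof}

\section{Dilators and second-order arithmetic}
\label{second}

The functionals considered so far act on trees of level $0$. We close with two results about operations that act on trees of every level.

Let $K$ be the Kleene--Brouwer ordering of all finite sequences. Every countable linear order embeds in $K$. Let $D$ be primitive recursive data for a prae-dilator, that is, a functor on linear orders with finite supports \cite{girard,freund}. For instance, $D$ may be the one coded by $f$. We use only the following standard facts. The assertion $\Pre(D)$ that $D$ is a prae-dilator is $\Pi_2$. For $L\subseteq K$, the order $D(L)$ consists of those elements of a primitive recursive order $D(K)$ whose finite support is included in $L$. Provably in $\ACA+\Pre(D)$, an embedding of $L$ in $L'$ induces an embedding of $D(L)$ in $D(L')$. A \emph{dilator} is a prae-dilator that preserves well-orderedness.

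For an order $L$ whose field has a $\Sigma[\eta]$ definition, let $\WO(L)$ say that $W$ holds of a code of level $\eta$ for its tree of descending sequences. Put
\[
\Dil_\nu(D)\equiv\Pre(D)\land\forall p\,(\WO(L_p)\to\WO(D(L_p))),
\]
where $L_p$ is regarded as a suborder of $K$.

\begin{theorem}
\label{dilator}
If $\ph$ is regular and $\ID_\nu$ proves $\Dil_\nu(D)\to\ph$, then so does $\IDW\nu$.
\end{theorem}

\begin{proof}
We first check that $\IDW\nu$ proves $W(q)\to\WO(T_q)$. Call $s\in T_q$ accessible if $\WO$ holds of the part of $T_q$ below $s$ in $K$. By (W1) and Lemma~\ref{trees}(2), a node is accessible if and only if all smaller nodes are. We show by induction along $T_q$ that $s$ is accessible provided all nodes to its left are. Indeed, under that proviso, the inductive hypothesis and a side induction on $i$ show that each child $s\cat\langle i\rangle$ is accessible. Every node below $s$ is to the left of $s$ or extends one of these children, so $s$ is accessible. Taking $s$ to be the root proves the claim.

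It follows that $\Dil_\nu(D)$ intuitionistically implies
\[
\chi\equiv\Pre(D)\land\forall q\,(W(q)\to\WO(D(T_q))).
\]
Since regular formulas are reflected, Lemma~\ref{transfer} reduces our task to proving the interpretation of $\Dil_\nu(D)$ in $C_\infty+\chi^G$.

Under the interpretation, $L_p$ becomes a set $L\subseteq K$ that is recursively enumerable in $V_{\prec\eta}$, where $\eta=\ell(p)$. Suppose $L$ has no descending sequence. Call a sequence $s$ of pairs $(l_i,w_i)$ \emph{correct} if the $l_i$ descend and each $l_i$ is enumerated in $L$ within $w_i$ steps, using the oracle below $w_i$. Let $S$ be the oracle tree obtained by imposing the second requirement only when $w_i\leq|s|$. Then $S^{V_{\prec\eta}}$ contains all the correct sequences and has no path.

By Lemma~\ref{cert}(3), this tree maps homomorphically into $T_d$, where $d=c_\eta*S$, and $V(d)$ holds. By (C4) there is a $d'$ such that $T_{d'}$ has a path and $G(q)$ holds for $q=d\otimes d'$. Pairing with that path gives a homomorphism $h$ from $S^{V_{\prec\eta}}$ to $T_q$. The tree $T_q$ has no path, so $K$ well-orders it. For $l\in L$, let $\rho(l)$ be the least value of $h$ on a correct sequence ending in $l$. If $l'\in L$ is below $l$, that sequence extends to a correct one ending in $l'$, so $\rho(l')$ is below $\rho(l)$. Thus $L$ embeds in $T_q$, and $D(L)$ embeds in $D(T_q)$. By $\chi^G$ and Lemma~\ref{paths}, the latter has no descending sequence.
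\end{proof}

\begin{corollary}
\label{pithree}
Let $a$ be a code of level $0$. Suppose $\PCA_0$ proves that for every $f$, if $D$ is a dilator, then $T_a$ has no path. Then for some $n$ the sentence $\Dil_n(D)\to W_0(a)$ is provable in $\IDW n$, and is realized by a term of $T_{\Omega_n}$.
\end{corollary}

\begin{proof}
Take a model of the union of the theories $\ID_n+\Dil_n(D)$, restricted to the language with $W_0,W_1,\ldots$. Every formula is equivalent there to one of the form $W_k(t)$. For $\land$ and $\forall$, use sums. For $\lnot W_k(t)$, use the tree of level $k+1$ that is full if $W_k(t)$ and has one node otherwise. Hence every definable set is some $L_p$, and every definable family of trees has a family of codes of a fixed level. Since $W$ picks out the trees without definable paths, the definable sets form a model of $\PCA_0$ in which $D$ is a dilator. So $W_0(a)$ holds. By compactness, some $\ID_n$ proves $\Dil_n(D)\to W_0(a)$. Now apply Theorem~\ref{dilator} and Lemma~\ref{realize}.
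\end{proof}

Since being a dilator is $\Pi^1_2$-complete, by a theorem of Girard, the statements in the corollary provide a normal form for $\Pi^1_3$ sentences. One example is Freund's computable Bachmann--Howard principle, which is equivalent to $\Pi^1_1$ comprehension itself \cite{freund}.

At $\nu=\omega$ we can go through the whole analytical hierarchy, by iterating a version of Shoenfield's tree construction \cite{shoenfield}. Read each number as a pair, and call its first component its \emph{label}. Each path through a tree then has a label sequence. For any infinite sequence $b$, let $T^b$ be the tree of sequences all of whose nonempty initial segments $t$ satisfy $b(t)=1$.

For trees $F$ and $A$, let $F(A)$ be the tree of attempts to find a path through $F$, with label sequence $b$, and a label-preserving homomorphism $T^b\to A$. Precisely, a node consists of a node $z$ of $F$ and an increasing sequence of such homomorphisms, the $j$th being defined on the finite part of $T^b$ determined by the first $j$ labels of $z$. This definition is positive and existential in $F$ and $A$, so it induces an operation on codes. Let $\WF_0(A)$ say that $A$ is well-founded, and put
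\[
\WF_{k+1}(F)\equiv\forall A\,(\WF_k(A)\to\WF_0(F(A))).
\]
In second-order arithmetic, $A$ ranges over all trees and $\WF_0$ means that there is no path. In $\IDW\omega$, it ranges over the codes of all levels and $\WF_0$ is $W$.

For each $k$, $\ACA$ proves:
\begin{itemize}
\item[$(*)$] if every label sequence of $A$ is a label sequence of $B$, then $\WF_k(B)$ implies $\WF_k(A)$;
\item[$(**)$] $\WF_{k+1}(F)$ holds if and only if $\WF_k(T^b)$ fails for every label sequence $b$ of $F$.
\end{itemize}
Here $(*)$ is clear for $k=0$. Given $(*)$ for $k$, one direction of $(**)$ follows, and the other is obtained by taking $A=T^b$. In turn, $(**)$ gives $(*)$ for $k+1$. It also shows that a tree without paths satisfies every $\WF_k$. By the normal form theorem, every $\Sigma^1_1$ class of characteristic functions is the class of label sequences of a tree. So $(**)$ shows inductively that every $\Pi^1_{k+1}$ formula is equivalent to $\WF_k(F)$, for some $F$ primitive recursive in its parameters.

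Let $\BI$ be the schema of transfinite induction, for all formulas, along relations without descending sequences.

\begin{theorem}
\label{analytic}
Let $a$ be a code of level $0$. For every $k$, if $\PCA+\BI$ proves $\forall f\;\WF_k(T_a)$, then $\IDW\omega$ proves $\WF_k(a)$.
\end{theorem}

\begin{proof}
This time, let every guard be the full tree. Then $\Rf$ is equivalent to $W$, and coherence is automatic. If $\ell(p)<l$ and $W(p\otimes c_l)$, then Lemma~\ref{cert}(2) gives $\Vdash_lV(p)$, and so $W(p)$. From now on we force with $\xi=\infty$. By what was just shown, any condition forcing $\forall l>m\;V(c_l)$ is refuted. So it is forced that arbitrarily large $l$ are \emph{good}, meaning that an $l$-certificate exists.

Argue in $C_\infty$ with this extra axiom. Let $M$ be the class of sets recursive in $V_{\prec l}$ for some good $l$. Every $T_p$ is in $M$, since $s\in T_p$ is equivalent to the failure of $V$ on the tree that is full if $s\in T_p$ and has one node otherwise. Suppose a tree $A$ is computed from $V_{\prec l}$ by the index $j$, with $l$ good. Let $S_j$ be the oracle tree of sequences $s$ no nonempty initial segment of which is rejected by $j$ within $|s|$ steps, using the oracle below $|s|$. Then $S_j^{V_{\prec l}}$ includes $A$ and has the same paths. By Lemma~\ref{cert}(3), $A$ has no path if and only if $V(c_l*S_j)$.

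Thus $V_{\prec l+1}$ decides well-foundedness uniformly for such trees, and computes paths through those that have them. It follows that $M$ is correct about well-foundedness and satisfies $\PCA$. Since $M$ is first-order definable, it satisfies full induction and $\BI$ as well.

It now suffices to show in $\IDW\omega$, by external induction on $k$, that for all codes $q$,
\[
\WF_k(q)\quad\mbox{if and only if}\quad\Vdash\WF_k^M(T_q).
\]
For $k=0$ this is Lemma~\ref{basic}(1). Suppose $\WF_{k+1}^M(T_q)$ is forced and $\WF_k(r)$ holds. By the inductive hypothesis, $V(q(r))$ is forced, so $W(q(r))$. This proves one direction.

Conversely, assume $\WF_{k+1}(q)$. Fix $l$ and $j$, and let $\theta$ say that $l$ is good and $j$ computes from $V_{\prec l}$ a tree $A$ with $\WF_k^M(A)$. Given $p\Vdash\theta$, we must show that $p$ forces $T_q(A)$ to have no path. Let $r$ code the tree of $(c_l*S_j)\otimes p$, with its entries rearranged to carry the labels of their $S_j$ components. In $C_\infty$, if $V(p)$ then $T_r$ has no path, while if $\theta$ holds then every path through $T_r$ projects to a path through $A$ with the same labels. In either case $\WF_k^M(T_r)$ holds. Since $V(p)\lor\theta$ is forced, the inductive hypothesis gives $\WF_k(r)$. Hence $W(q(r))$, and it is forced that $T_q(T_r)$ has no path. Finally, $p$ forces both $\theta$ and $\lnot V(p)$. These provide a label-preserving homomorphism from $A$ to $T_r$, which would turn a path through $T_q(A)$ into one through $T_q(T_r)$.
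\end{proof}

\section*{Appendix: Two counterexamples}

\begin{proof}[Proof of Theorem~\ref{limits}]
For (1), let $E$ be the sentence $\exists y\;f(y)\neq0$. Let $T_a$ consist of the root together with every sequence, provided $E$ holds. Let $T_b$ be the tree of unsuccessful searches for a witness to $E$, and let $T_c$ be full. Then $\ID_1$ proves
\begin{equation}
\label{markov}
(W_0(a)\to W_0(c))\to W_0(b).
\end{equation}
Intuitionistically, $W_0(a)$ implies $\lnot E$ and $W_0(b)$ implies $E$. So \eqref{markov} implies $\lnot\lnot E\to E$, an instance of Markov's principle.

This instance is not provable in $\IDW\nu$. Take the open subsets of Cantor space as truth values, assigning to a quantifier-free arithmetic sentence the set of $f$ that satisfy it. Interpret $W$ level by level as the least fixed point of the monotone operator given by (W1) on predicates with open values. To verify (W2), let $U$ be the value of its antecedent, and note that the predicate $U\to\theta(p)$ is closed under the operator. In this model the value of $E$ is dense, but omits the zero function.

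Now modify the structure in the proof of Theorem~\ref{complete} by putting $(Fa)[\bar d]=F[a,\bar d]$. Condition (M) still holds. The coding of implication given there is now intuitionistically correct, and turns \eqref{markov} into a totality sentence of type $(o\to o)\to o$. For the second claim, let $p$ be a code of level $1$ for the tree consisting of the root together with every sequence, provided $W_0(a)$ holds. Then $W(p)$ is intuitionistically equivalent to $\lnot W_0(a)$, so $W(p)\to W_0(b)$ is equivalent to \eqref{markov}.

For (2), let $f$ be zero. The interpretations of $W$ over the standard numbers that classically satisfy (W1) and (W2) form a nonempty $\Sigma^1_1$ class. By (W1), each contains all codes of well-founded trees of level $0$. Since the set of those codes is not $\Sigma^1_1$, some such interpretation $W^1$ contains a code $x$ of an ill-founded tree of level $0$. By recursion on levels, let $W^0$ consist of the $p\in W^1$ such that $T_p$, computed from $W^0$, is well-founded.

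Consider the two-node Kripke model with constant domain $N$, with $W^0$ at the root and $W^1$ above. It forces all true arithmetic sentences, and induction on $N$ and along $\prec$. If the root forces the antecedent of (W1), then $p\in W^1$ and all the children of $p$ at the root have well-founded trees, so $p\in W^0$. Suppose the root forces the antecedent of (W2). Then $\theta$ holds at the upper node throughout $W^1$, and $W^1$ is closed under passing to children there. So if $p\in W^0$, its children at the upper node satisfy $\theta$ there, and its children at the root are in $W^0$. Induction on the rank of $T_p$ at the root now shows that the root forces $\theta(p)$. Thus we have a model of $\IDW\nu$ whose root forces $\lnot\lnot W_0(x)$ but not $W_0(x)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{avigad}
J.~Avigad, \emph{Interpreting classical theories in constructive ones}, J. Symbolic Logic 65 (2000), 1785--1812.

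\bibitem{at}
J.~Avigad and H.~Towsner, \emph{Functional interpretation and inductive definitions}, J. Symbolic Logic 74 (2009), 1100--1120. arXiv:0802.1938.

\bibitem{berardi}
S.~Berardi, \emph{Classical and intuitionistic arithmetic with higher order comprehension coincide on inductive well-foundedness}, Computer Science Logic 2015, LIPIcs 41. doi:10.4230/LIPIcs.CSL.2015.343.

\bibitem{buchholz}
W.~Buchholz, \emph{The $\Omega_{\mu+1}$-rule}, in \cite{bfps}.

\bibitem{bfps}
W.~Buchholz, S.~Feferman, W.~Pohlers, and W.~Sieg, \emph{Iterated Inductive Definitions and Subsystems of Analysis: Recent Proof-Theoretical Studies}, Lecture Notes in Mathematics 897, Springer, 1981.

\bibitem{cr}
J.~Cook and M.~Rathjen, \emph{Classifying the provably total set functions of KP and KP(P)}, arXiv:1610.02194.

\bibitem{ch}
T.~Coquand and M.~Hofmann, \emph{A new method for establishing conservativity of classical systems over their intuitionistic version}, Math. Structures Comput. Sci. 9 (1999), 323--333.

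\bibitem{ferreira}
F.~Ferreira, \emph{A new computation of the $\Sigma$-ordinal of $\mathrm{KP}\omega$}, J. Symbolic Logic 79 (2014), 306--324.

\bibitem{freund}
A.~Freund, \emph{Computable aspects of the Bachmann--Howard principle}, J. Math. Logic 20 (2020), 2050006.

\bibitem{friedman}
H.~Friedman, \emph{Classically and intuitionistically provably recursive functions}, in Higher Set Theory, Lecture Notes in Mathematics 669, Springer, 1978, 21--27.

\bibitem{girard}
J.-Y.~Girard, \emph{$\Pi^1_2$-logic, Part 1: Dilators}, Ann. Math. Logic 21 (1981), 75--219.

\bibitem{gn}
J.-Y.~Girard and D.~Normann, \emph{Embeddability of ptykes}, J. Symbolic Logic 57 (1992), 659--676.

\bibitem{howard}
W.~A.~Howard, \emph{A system of abstract constructive ordinals}, J. Symbolic Logic 37 (1972), 355--374.

\bibitem{shoenfield}
J.~R.~Shoenfield, \emph{The problem of predicativity}, in Essays on the Foundations of Mathematics, Magnes Press, 1961, 132--139.

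\bibitem{simpson}
S.~G.~Simpson, \emph{Subsystems of Second Order Arithmetic}, second edition, Cambridge University Press, 2009.

\bibitem{terui}
K.~Terui, \emph{MacNeille completion and Buchholz' Omega rule for parameter-free second order logics}, arXiv:1804.11066.

\bibitem{troelstra}
A.~S.~Troelstra (ed.), \emph{Metamathematical Investigation of Intuitionistic Arithmetic and Analysis}, Lecture Notes in Mathematics 344, Springer, 1973.

\end{thebibliography}

\end{document}
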